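\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Cherkashin's bound for hypergraph cliques with chromatic number 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note concerns a question of P. Erd\H{o}s and L. Lov\'asz \cite{EL}: how many edges can
an intersecting uniform hypergraph have if it is not 2-colorable? We begin with the terminology.

All hypergraphs $H=(V,E)$ below are finite and have no repeated edges, and $n\ge 2$ is an
integer. A hypergraph is {\it $n$-uniform} if each edge has $n$ vertices, and it is a
{\it clique} if every two edges meet. Its {\it chromatic number} $\chi(H)$ is the least number
of colors in a coloring of $V$ with no monochromatic edge. Put
$$
M(n)=\max\{|E|:\ H=(V,E)\text{ is an $n$-uniform clique with }\chi(H)=3\}.
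$$
The first estimates of this quantity are the following.

\vskip+0.2cm

\noindent{\bf Theorem 1 (P. Erd\H{o}s, L. Lov\'asz, \cite{EL}).} {\it One has
$$
n!\sum_{i=1}^n\frac{1}{i!}\le M(n)\le n^n.
$$}

The upper estimate depends only on the {\it covering number} $\tau(H)$, the least size of a set
of vertices that meets every edge. Let $H$ be an $n$-uniform clique. Each edge is such a set, so
$\tau(H)\le n$. If a set of fewer than $n$ vertices meets every edge, then coloring this set red
and its complement blue leaves no edge monochromatic. Hence $\chi(H)=3$ forces $\tau(H)=n$, and
$M(n)\le r(n)$, where
$$
r(n)=\max\{|E|:\ H=(V,E)\text{ is an $n$-uniform clique with }\tau(H)=n\}.
$$

Zs. Tuza \cite{Tu} showed that $r(n)\le(1-1/e+o(1))n^n$. In 2011 D. Cherkashin \cite{Ch} gained
a power of $n$ by proving that
$$
M(n)\le c\,n^{n-\frac12}\ln n \eqno{(1)}
$$
with an absolute constant $c$. Stronger bounds followed. A. Arman and T. Retter \cite{AR}
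obtained $r(n)\le(1+o(1))n^{n-1}$, P. Frankl \cite{Fr} obtained $r(n)\le n^n\exp(-c'n^{1/4})$
with a constant $c'>0$, and D. Zakharov \cite{Za} obtained $r(n)\le n^n\exp(-n^{1/2+o(1)})$.
A recent construction of P. Frankl, J. Wang, Y. Yang and Y. Zhang \cite{FWYZ} shows that the
exponent $1/2$ in the last bound is best possible.

Our aim is not to improve these results, but to prove (1) in one page, with no appeal to
any of them. The proof gives slightly more than (1).

\vskip+0.2cm

\noindent{\bf Theorem 2.} {\it For every $n\ge 2$,
$$
M(n)\le r(n)\le\left(\sqrt{n\ln n}+2\right)n^{n-1}\le 4\,n^{n-\frac12}\ln n.
$$}

The closest arguments are those of \cite{Ch} and \cite{AR}. Both refine the count of Erd\H{o}s
and Lov\'asz, which finds the vertices of an edge one at a time, and both profit from edges with
a large common part. They have to construct such edges anew at each stage of an iteration, using
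estimates on degrees. We work with one common part $W$, fixed once, and do not construct it:
if no suitable $W$ exists, then a single step of the count is already cheap enough to give the
theorem.

\section{Proof of Theorem 2}

The proof consists of two upper bounds on the number of edges. One is good when a certain
parameter is small, and the other is good when the same parameter is large.

Fix an $n$-uniform clique $H=(V,E)$ with $\tau(H)=n$. For $F\subseteq E$ and $S\subseteq V$,
write $F(S)=\{f\in F:\ S\subseteq f\}$. If $|S|<n$, let $\tau_F(S)$ be the least size of a set
$C\subseteq V\setminus S$ that meets every edge of $F(S)$, and put
$$
t_i(F)=\max_{|S|=i}\tau_F(S),\qquad 0\le i\le n-1.
$$
Thus, once $i$ vertices of an edge of $F$ are known, a further vertex can be found among at
most $t_i(F)$ candidates. The first proposition is the argument of \cite{EL}, with the number of
candidates recorded at each step.

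\vskip+0.2cm

\noindent{\bf Proposition 1.} {\it Let $F\subseteq E$. Then $t_i(F)\le n$ for all $i$, and
$$
|F|\le t_0(F)\,t_1(F)\cdots t_{n-1}(F).
$$}

\paragraph{Proof.} Let $|S|=i<n$. Since $\tau(H)=n$, some edge of $H$ is disjoint from $S$.
This edge meets all edges, so it may serve as $C$. Hence $t_i(F)\le n$.

Put $d_i=\max_{|S|=i}|F(S)|$, so that $d_0=|F|$ and $d_n\le 1$. If $|S|=i<n$ and
$C\subseteq V\setminus S$ is a smallest set meeting every edge of $F(S)$, then
$$
|F(S)|\le\sum_{v\in C}|F(S\cup\{v\})|\le t_i(F)\,d_{i+1}.
$$
So $d_i\le t_i(F)\,d_{i+1}$ for $i=0,\dots,n-1$, and the proposition follows.

\vskip+0.2cm

\noindent{\bf Proposition 2.} {\it Let $1\le k\le n-1$ and $t=t_k(E)$. Then
$$
|E|\le k\,n^{n-1}+n^n\exp(-kt/n).
$$}

\paragraph{Proof.} Choose $W\subseteq V$ with $|W|=k$ and $\tau_E(W)=t$. Let $F$ consist of the
edges that meet $W$, and let $G=E\setminus F$. Taking $C=W$ shows that $t_0(F)\le k$, so
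$|F|\le k\,n^{n-1}$ by Proposition~1.

Now let $S$ be any set of fewer than $t$ vertices. Then $S\setminus W$ lies outside $W$ and has
fewer than $\tau_E(W)$ elements, so it misses some edge $f\supseteq W$. The set $C=f\setminus W$
has $n-k$ elements and is disjoint from $S$. Every edge of $G$ meets $f$ and misses $W$, and
therefore meets $C$. Thus $t_i(G)\le n-k$ for all $i<t$, and Proposition 1 gives
$$
|G|\le(n-k)^t\,n^{n-t}\le n^n\exp(-kt/n).
$$
It remains to add the bounds on $|F|$ and $|G|$.

\paragraph{Completion of the proof of the theorem.} Put $k=\lceil\sqrt{n\ln n}\,\rceil$.
If $k\ge n$, or if $k<n$ and $t_k(E)\le k$, then Proposition 1 gives $|E|\le k\,n^{n-1}$.
Otherwise $t_k(E)>k$, and Proposition 2 gives
$$
|E|\le k\,n^{n-1}+n^n\exp(-k^2/n)\le(k+1)\,n^{n-1}.
$$
In all cases $|E|\le(\sqrt{n\ln n}+2)\,n^{n-1}$. Finally, the ratio of $\sqrt{n\ln n}+2$ to
$\sqrt n\ln n$ decreases in $n$ and is less than 4 at $n=2$. This proves Theorem 2.

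\vskip+0.2cm

\noindent{\bf Remark 1.} The same two propositions come within a logarithmic factor of the
bound of \cite{AR}: {\it with $m=\lceil 2\ln n\rceil$ one has $r(n)\le 2m\,n^{n-1}$.} Indeed,
by Proposition 1 we may assume that $2m\le n$. If $t_k(E)\le n/2$ for all $k=m,\dots,2m-1$, then
Proposition 1 gives $|E|\le 2^{-m}n^n\le n^{n-1}$. Otherwise one of these $k$ satisfies
$k\,t_k(E)/n>m/2\ge\ln n$, and Proposition 2 gives $|E|\le(k+1)\,n^{n-1}\le 2m\,n^{n-1}$.

\vskip+0.2cm

\noindent{\bf Remark 2.} The ingredients have the following precedents. The edges containing $W$
form a {\it flower} with core $W$ and $t$ petals in the sense of J. H\aa stad, S. Jukna and
P. Pudl\'ak \cite{HJP}, whose flower lemma rests on the same count as Proposition 1. Splitting
sets according to whether they meet the common part of some edges is done for two edges in
\cite{Ch}, and for larger families in \cite{AR} and \cite{Za}. To our knowledge, the new point is
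that the single number $t_k(E)$ controls both bounds, so that nothing else about $H$ is needed.

\end{document}
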